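\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}[1]{\mathbb{CP}^{#1}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{pr}[te]{Proposition}
\newtheorem{lm}[te]{Lemma}
\newtheorem{co}[te]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\newtheorem{re}[te]{Remark}
\newtheorem{ex}[te]{Example}
\newenvironment{D}[1][]{\par\noindent{\em Proof#1: }}{\nopagebreak\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{The Lee classes of Kato manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Lee classes of the locally conformal K\"ahler metrics on a Kato manifold of any dimension. Such a metric is a K\"ahler metric on the universal covering for which the generator of the deck group is a homothety. We prove that the possible dilation factors fill an open half-line, whose endpoint is computed from intersection numbers of curves with exceptional divisors. Moreover, every Lee class of a locally conformal symplectic form taming the complex structure is the Lee class of a locally conformal K\"ahler metric. For Kato surfaces the endpoint is the attraction rate of the defining germ. This solves the problem of Apostolov and Dloussky for the remaining known compact complex surfaces.
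\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A locally conformal K\"ahler metric on a compact complex manifold $M$ determines a class in $H^1(M,\R)$, that of its Lee form. Which classes are obtained in this way? For complex surfaces the problem was posed by Apostolov and Dloussky \cite{AD16,AD18}, together with the same problem for locally conformal symplectic forms that only tame the complex structure. One motivation is the construction of bi-Hermitian structures in \cite{ABD15}, which requires a prescribed Lee class.

Up to blow-ups, the standard compact examples form three families, and for two of them the answer is known. On manifolds with potential the Lee classes fill an open half-space \cite{Tsu94,OV24}. On Inoue surfaces and Oeljeklaus--Toma manifolds there is at most one Lee class \cite{AD18,Oti18,IO19}. The third family consists of the manifolds introduced by Kato \cite{Kat78}.

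Brunella \cite{Bru11} showed that all Kato surfaces are locally conformal K\"ahler, and his construction was extended to higher dimension in \cite{IOP21,IOPR22}. It produces the Lee classes that are large enough, without a sharp bound. Enoki surfaces were treated separately, see \cite{Bru10,AD18}. For the other Kato surfaces, Apostolov and Dloussky \cite{AD23} proved that the Lee classes of taming forms make up a half-line, and used automorphic plurisubharmonic functions to bound it explicitly away from zero. In any dimension, a non-zero Lee class is now known to have positive degree \cite{GO26,PSY26}, which on a Kato manifold fixes only its sign. To our knowledge, the Lee classes of locally conformal K\"ahler metrics had not been determined for Kato surfaces in general, nor for Kato manifolds of higher dimension.

We follow the point of view of Gini, Ornea, Parton and Piccinni \cite{GOPP06}. They replace a locally conformal K\"ahler manifold by a \emph{presentation} $(K,\Gamma)$, that is, by a K\"ahler manifold with a group of homotheties. When $K$ is a cone, they control the homotheties by adding the vertex, which all of them must fix. For a Kato manifold $\Gamma$ is generated by one map $\gamma$, and the question is for which numbers $\rho$ there is a K\"ahler form $\Omega$ on $K$ with $\gamma^*\Omega=\rho^{-1}\Omega$. The Lee class is then $\log\rho$. Although $K$ is not a cone, a large open part of it is a punctured ball, on which $\gamma$ becomes a contraction $F$ fixing the centre. This centre plays the role of the vertex, and we show that all the obstructions are located there.

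A Kato manifold is built from a modification $\pi$ of $\C^n$ at the origin. In Definition~\ref{threshold} we attach to it a \emph{threshold} $\lambda\ge1$, by means of inequalities between intersection numbers. Our main result is the following.

\smallskip
\noindent{\bf Theorem A.}
{\em Let $M$ be a Kato manifold of dimension $n\ge2$, and let $\rho>0$. The following are equivalent:
\begin{enumerate}
\item $\log\rho$ is the Lee class of a locally conformal K\"ahler metric;
\item $\log\rho$ is the Lee class of a locally conformal symplectic form taming the complex structure;
\item $\pi$ is projective and $\rho>\lambda$.
\end{enumerate}}
\smallskip

For surfaces $\pi$ is always projective, and the threshold is explicit.

\smallskip
\noindent{\bf Theorem B.}
{\em For a Kato surface with germ $F$ one has
\[
\lambda=\lim_{m\to\infty}(\ord_0F^m)^{1/m}.
\]}

The hardest implication is the construction of a metric for every $\rho>\lambda$. Brunella glues two K\"ahler potentials across a sphere, and the factor he obtains depends on their oscillation. We also glue potentials, but across a long chain of spheres, and we preserve the metric only at the inner end of the chain. The oscillations then affect the length of the chain, while the cost of each step is an order of vanishing.

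\smallskip

The paper is organized as follows. Section~\ref{pres} describes the presentation of a Kato manifold, and Section~\ref{divisors} defines the threshold. In Section~\ref{taming} we study the residues of a taming form at the vertex and prove $(2)\Rightarrow(3)$ ({\bf Theorem~\ref{necessary}}). In Section~\ref{construction} we construct the metrics and prove $(3)\Rightarrow(1)$ ({\bf Theorem~\ref{sufficient}}). Section~\ref{surfaces} contains the proof of Theorem~B and the resulting list for surfaces, and Section~\ref{toric} treats toric examples.

\section{Presentations of Kato manifolds}\label{pres}

Let $B$ be the unit ball of $\C^n$, $n\ge2$, and put $\ell(z)=\log|z|^2$. We normalize $d^c$ so that $dd^c\log|t|^2$ is the Dirac mass at $0\in\C$.

\begin{de}\label{datum}
A \emph{Kato datum} is a pair $(\pi,\sigma)$ as follows. The map $\pi\colon X\to\C^n$ is a proper holomorphic map from a connected complex manifold, biholomorphic over $\C^n\setminus0$, such that $E=\pi^{-1}(0)$ is not a point. The map $\sigma$ is an open holomorphic embedding of a neighbourhood of $\bar B$ into $\pi^{-1}(B)$, with $\sigma(0)\in E$. The \emph{germ} of the datum is $F=\pi\circ\sigma$.
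\end{de}

The fibre $E$ is a compact connected hypersurface. By the Schwarz Lemma there is $\kappa\in(0,1)$ such that
\begin{equation}\label{schwarz}
|F(z)|\le\kappa|z|\qquad\text{on }\bar B.
\end{equation}
We say that $\pi$ is \emph{projective} if some divisor supported on $E$ is $\pi$-ample. This is the usual notion, because every line bundle on $X$ comes from a divisor supported on $E$.

The compact set $W=\pi^{-1}(\bar B)\setminus\sigma(B)$ is bounded by two spheres. Take copies $W_j$, $j\in\Z$, and glue the outer sphere of $W_{j+1}$ to the inner sphere of $W_j$ by $\sigma\circ\pi$. The result is a simply connected complex manifold $K$, with an automorphism $\gamma$ sending $W_j$ to $W_{j+1}$.

\begin{de}
The quotient $M=K/\langle\gamma\rangle$ is the \emph{Kato manifold} of the datum.
\end{de}

\begin{re}
Our data are centred at the origin. They give all minimal Kato surfaces with $b_2>0$ \cite{Dlo84}. The other manifolds with a global spherical shell are modifications at finitely many points of these or of Hopf manifolds, see \cite{IOPR22}.
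\end{re}

Identify $H^1(M,\R)$ with $\R$ by integration along a path from $x$ to $\gamma x$. Let $\omega$ be a real $2$-form on $M$ with $d\omega=\theta\wedge\omega$ and $d\theta=0$. On $K$ we have $\theta=df$, and $\Omega=e^{-f}\omega$ satisfies
\begin{equation}\label{homothety}
d\Omega=0,\qquad\gamma^*\Omega=\rho^{-1}\Omega,\qquad\text{where }\log\rho=[\theta].
\end{equation}
Every solution of \eqref{homothety} arises in this way. Thus condition (1) of Theorem~A asks for a K\"ahler solution, that is, for a presentation $(K,\langle\gamma\rangle)$ in the sense of \cite{GOPP06}. Condition (2) asks for a solution which is \emph{taming}, namely positive on complex lines. In particular (1) implies (2).

We shall work on the following tower of modifications. Put $X_0=\C^n$ and $\sigma_0=\mathrm{Id}$. Let $X_{m+1}$ be obtained from $X_m$ by replacing the ball $\sigma_m(B)$ with a copy of $\pi^{-1}(B)$, and let $\sigma_{m+1}$ be the map $\sigma$ with values in this copy. So $X_1=X$. Write $p_m=\sigma_m(0)$, and let $B_m\subset X_m$ be the preimage of $B$. By construction:
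\begin{itemize}
\item for $j\le m$ the map $X_m\to X_j$ is biholomorphic over $X_j\setminus p_j$, and it reads $F^{m-j}$ in the charts $\sigma_m$, $\sigma_j$;
\item the preimage of $\sigma_j(B)$ in $X_m$ is a copy of $B_{m-j}$;
\item $\bar B_m\setminus\sigma_m(B)=W_0\cup\dots\cup W_{m-1}$.
\end{itemize}

\begin{re}\label{vertex}
By \eqref{schwarz}, the lifting to $X_m$ of a point of $B_1\setminus p_1$ lies outside $\sigma_m(\bar B)$ for $m$ large. Hence there are open inclusions
\[
B\setminus0=B_1\setminus E\ \subset\ B_1\setminus p_1\ \subset\ K.
\]
The restriction of $\gamma$ to $B\setminus0$ is $\sigma$, which is $F$ wherever $F\ne0$. We call $0$ the \emph{vertex}.
\end{re}

\section{Exceptional divisors and the threshold}\label{divisors}

Divisors have real coefficients, and a \emph{curve} is an irreducible compact complex curve. If $D=\sum d_iE_i$ and $s_i$ is a local equation of $E_i$, we write $|s_D|=\prod|s_i|^{d_i}$. A divisor is \emph{anti-nef} if its intersection with every curve is at most $0$. Pull-backs of divisors are denoted by the same letter.

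Let $D$ be a divisor supported on $E$. It has a copy in $X_{k+1}$ lying over $p_k$, which we call $D_k$. For a curve $C\subset E$, with strict transform $C_m\subset X_m$, put
\[
(D\cdot C)_k=D_k\cdot C_m\qquad(m>k).
\]
By the projection formula this does not depend on $m$, and $(D\cdot C)_0=D\cdot C$.

Let $Y_m$ be the blow-up of $X_m$ at $p_m$, with exceptional divisor $H$. Let $Z$ be the largest divisor of $Y_m$ along which all the coordinates of $\C^n$ vanish. Its support is the fibre over $0$.

\begin{lm}\label{bounds}
Let $D$ be effective and supported on $E$, with largest coefficient $d$. Then $D_k\le dZ$ on $Y_m$ for $k<m$, and
\[
0\le(D\cdot C)_k\le d\,\mult_{p_1}C\qquad\text{for }k\ge1.
\]
\end{lm}

\begin{D}
Let $z^{(j)}$ be the coordinates of the chart $\sigma_j$, pulled back to the higher levels of the tower. The functions $z^{(k)}$ vanish on the copy of $E$ over $p_k$. Moreover $|z^{(j)}|\le|z^{(k)}|$ for $j\le k$, by \eqref{schwarz}. Hence, locally near the support of $D_k$,
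\[
|z^{(j)}|^d\le\text{const}\cdot|s_{D_k}|\qquad(0\le j\le k).
\]
For $j=0$ this gives $D_k\le dZ$. For $k\ge1$ the support of $D_k$ lies over $p_1$, so it does not contain $C_m$, and $(D\cdot C)_k\ge0$. Restricting the inequality with $j=1$ to the branches of $C$ at $p_1$ gives the upper bound.
\end{D}

Hence the series
\[
I_\rho(D,C)=\sum_{k\ge0}\rho^{-k}(D\cdot C)_k
\]
converges for $\rho>1$, and it is a non-increasing function of $\rho$.

\begin{de}\label{threshold}
A number $\rho>1$ is \emph{admissible} if there is an effective divisor $D\ne0$, supported on $E$, such that $I_\rho(D,C)\le0$ for all curves $C\subset E$. The \emph{threshold} $\lambda\in[1,\infty]$ is the infimum of the admissible numbers.
\end{de}

\begin{re}\label{finite}
For $n=2$ these are the classical proximity inequalities, for an infinite cluster of infinitely near points. If $\pi$ is projective then $\lambda<\infty$. Indeed, choose $D$ effective with $-D$ $\pi$-ample. Then $-D\cdot C\ge\varepsilon\mult_{p_1}C$ for some $\varepsilon>0$, by Seshadri's criterion, and Lemma~\ref{bounds} shows that large numbers are admissible.
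\end{re}

\begin{pr}\label{antinef}
Let $\pi$ be projective, and let $\rho$ be admissible, with divisor $D$. There are $\delta,c>0$ such that, for all $m\ge1$, the divisor
\[
\Theta_m=\delta^{-1}\sum_{k<m}\rho^{m-k}D_k+H
\]
is anti-nef on $Y_m$ and satisfies $\Theta_m\le c\rho^mZ$.
\end{pr}

\begin{D}
We first show that $\Delta_m=\sum_{k<m}\rho^{-k}D_k$ is anti-nef on $X_m$. Let $C'\subset X_m$ be a curve, and let $j<m$ be the largest index such that the image of $C'$ in $X_j$ is a point. This point is $p_j$, and the image of $C'$ in $X_{j+1}$ is the copy of a curve $C\subset E$. We have $D_k\cdot C'=0$ for $k<j$, and $D_k\cdot C'=(D\cdot C)_{k-j}$ for $k\ge j$. By Lemma~\ref{bounds},
\begin{equation}\label{truncation}
\Delta_m\cdot C'=\rho^{-j}\sum_{k<m-j}\rho^{-k}(D\cdot C)_k\le\rho^{-j}I_\rho(D,C)\le0.
\end{equation}

In particular $D$ is anti-nef, and so its support is all of $E$. Otherwise some component of $E$ would meet the support without lying in it. Being projective, it would contain a curve $C$ with $D\cdot C>0$. By the Nullstellensatz there is therefore $\delta>0$ such that $|s_D|\le\text{const}\cdot|\pi|^\delta$ locally near $E$.

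Let $C''\subset X_{m+1}$ be the strict transform of a curve $C'\subset X_m$. The last inequality gives $D_m\cdot C''\ge\delta\mult_{p_m}C'$, whence
\[
0\ge\Delta_{m+1}\cdot C''\ge\Delta_m\cdot C'+\delta\rho^{-m}\mult_{p_m}C'.
\]
Thus $\Theta_m$ is non-positive on the strict transform of $C'$ in $Y_m$. The other curves of $Y_m$ lie in $H$, and $\Theta_m$ is negative on them.

Finally, $D_k\le dZ$, $H\le Z$ and $\sum\rho^{-k}<\infty$ give the bound.
\end{D}

\section{Taming forms and residues at the vertex}\label{taming}

In this Section $\Omega$ is a taming solution of \eqref{homothety}. By Remark~\ref{vertex} it restricts to $B_1\setminus p_1$, and $\sigma^*\Omega=\rho^{-1}\Omega$ on $B\setminus0$. Since $n\ge2$, the form $\Omega$ has a primitive $\beta$ on $\bar B\setminus0$, unique up to exact forms.

We use Lelong's theorem \cite[Chapter III]{Dem}. For a one-dimensional analytic set in a ball, its area in $\{|z|<r\}$, divided by the area of a disc of radius $r$, is non-decreasing in $r$ and tends to the multiplicity at the centre as $r\to0$.

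\begin{lm}\label{sign}
One has $\rho>1$.
\end{lm}

\begin{D}
By Lelong's theorem and compactness, there is $\varepsilon>0$ with the following property. A closed analytic set of pure dimension one in the interior of $W_0\cup W_1$ which meets $W_0\cap W_1$ has $\Omega$-area at least $\varepsilon$.

Given $k\ge1$, choose a point of $B\setminus0$ in the interior of $W_k$, and a complex line $L$ through it which misses $0$. The disc $L\cap\bar B\subset K$ has its boundary on the unit sphere. By Stokes' formula its area is at most a constant $A$ independent of $L$. The disc is connected, so it meets the spheres $W_j\cap W_{j+1}$ for $0\le j<k$. Its area in $W_j\cup W_{j+1}$ is then at least $\varepsilon\rho^{-j}$. Hence $\varepsilon\sum_{j<k}\rho^{-j}\le2A$ for every $k$.
\end{D}

\begin{de}
The \emph{residue} of a non-constant holomorphic germ $u\colon(\C,0)\to(B,0)$ is
\[
\nu(u)=\lim_{r\to0}\int_{|t|=r}u^*\beta.
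\]
\end{de}

\begin{lm}\label{residue}
The residue exists, is independent of $\beta$, and is non-negative.
\end{lm}

\begin{D}
The integral is independent of $\beta$, and it increases with $r$ by Stokes' formula. Fix a small $r$. Since $n\ge2$, there are arbitrarily small $v\in\C^n$ such that $u+v$ does not vanish on $\{|t|\le r\}$. For these,
\[
\int_{|t|=r}(u+v)^*\beta=\int_{|t|\le r}(u+v)^*\Omega\ge0.
\]
Now let $v$ tend to $0$.
\end{D}

\begin{pr}\label{area}
There is an effective divisor $D$ supported on $E$ such that, for every curve $C\subset E$,
\[
I_\rho(D,C)\le-\int_{C\setminus p_1}\Omega.
\]
\end{pr}

\begin{D}
We have $H^2(B_1\setminus p_1,\R)=H^2(B_1,\R)$. As $H^2(B_1\setminus E,\R)=0$, this space is a quotient of $H^2(B_1,B_1\setminus E;\R)\simeq H_{2n-2}(E,\R)$, so it is spanned by the components $E_i$ of $E$. Write $[\Omega]=-[D]$ with $D=\sum d_iE_i$.

Choose Hermitian metrics on the bundles $\mathcal O(E_i)$, and put $\varphi=\sum d_i\log\|s_i\|^2$, where $s_i$ are the canonical sections. Then $dd^c\varphi=-\chi$ outside $E$, where $\chi$ is a smooth closed form on $B_1$ representing $[D]$. Hence
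\[
\Omega=-\chi+d\xi
\]
for a smooth $1$-form $\xi$ on $B_1\setminus p_1$. In particular $d^c\varphi+\xi$ is a primitive of $\Omega$ on $B\setminus0$.

On $B\setminus0$ we have $d\sigma^*\xi=\rho^{-1}\Omega+\sigma^*\chi$. Therefore $\sigma^*\xi-\rho^{-1}\beta$ is the sum of an exact form and of a form which is smooth on $B$. It follows that, for a non-constant germ $e\colon(\C,0)\to B_1$,
\begin{equation}\label{xi}
\lim_{r\to0}\int_{|t|=r}e^*\xi=\rho^{-1}\nu(\sigma^{-1}\circ e),
\end{equation}
where the right hand side is read as $0$ if $e(0)\ne p_1$.

Let $\hat u$ be the lifting to $X$ of a non-constant germ $u\colon(\C,0)\to(B,0)$, and let $D\cdot\hat u$ be the local intersection number. Computing the residue with $d^c\varphi+\xi$, we obtain
\begin{equation}\label{recursion}
\nu(u)=D\cdot\hat u+\rho^{-1}\nu(\sigma^{-1}\circ\hat u).
\end{equation}
If $\hat u$ is transversal to $E_i$ at a general point, this reads $d_i=\nu(u)$. So $D$ is effective by Lemma~\ref{residue}.

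Now let $C\subset E$ be a curve, and let $u_1,\dots,u_q$ parametrize its branches at $p_1$ in the chart $\sigma$. Stokes' formula on the normalization of $C$, together with \eqref{xi}, gives
\[
\int_{C\setminus p_1}\Omega=-D\cdot C-\rho^{-1}\sum_i\nu(u_i).
\]
Iterating \eqref{recursion} and discarding the non-negative remainder, we find
\[
\rho^{-1}\sum_i\nu(u_i)\ge\sum_{k\ge1}\rho^{-k}(D\cdot C)_k,
\]
and the claim follows.
\end{D}

To obtain projectivity we use Kleiman's criterion for algebraic spaces, in the form given by Villalobos-Paz \cite[Corollary 3.5]{Vil21}. Let $Y\to U$ be a proper morphism of smooth complex algebraic spaces of finite type. A Cartier divisor on $Y$ is relatively ample if it is positive on every contracted curve and on every non-zero class in the closed cone generated by these curves. This applies to the extension of $\pi$ over $\CP{n}$, because compact Moishezon manifolds and their holomorphic maps are algebraic \cite{Art70}.

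\begin{te}\label{necessary}
If \eqref{homothety} has a taming solution, then $\pi$ is projective and $\rho>\lambda$.
\end{te}

\begin{D}
Fix a Hermitian metric on $X$ which is Euclidean in the chart $\sigma$ over $\bar B$, and denote by $|C|$ the area of a curve $C\subset E$. By Lelong's theorem $\mult_{p_1}C\le|C|$, and at least $3/4$ of the area of $C$ lies in the compact set $E\setminus\sigma(\frac12B)$. On this set $\Omega$ is uniformly positive on complex lines. So Proposition~\ref{area} gives $\varepsilon>0$ such that
\begin{equation}\label{gap}
D\cdot C\le I_\rho(D,C)\le-\varepsilon|C|\qquad\text{for all curves }C\subset E.
\end{equation}
The fibre $E$ is Moishezon, hence contains curves, and so $D\ne0$.

The degree on $C$ of any fixed line bundle is bounded in absolute value by a multiple of $|C|$. Hence a rational divisor $D'$ close to $D$ satisfies $-D'\cdot C\ge\frac\varepsilon2|C|$. For the same reason $|C|$ dominates a fixed norm of the numerical class of $C$. Thus $-D'$ satisfies the criterion above, and $\pi$ is projective.

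By Lemma~\ref{sign} we can choose $\rho'\in(1,\rho)$ with $d\sum_{k\ge1}(\rho'^{-k}-\rho^{-k})\le\varepsilon$, where $d$ is the largest coefficient of $D$. Lemma~\ref{bounds} and \eqref{gap} give
\[
I_{\rho'}(D,C)\le I_\rho(D,C)+\varepsilon\mult_{p_1}C\le0.
\]
So $\rho'$ is admissible, and $\lambda\le\rho'<\rho$.
\end{D}

\section{Construction of K\"ahler presentations}\label{construction}

We regard $B\setminus0$ as a dense open subset of every $B_m$.

\begin{de}
A smooth plurisubharmonic function $f$ on $B\setminus0$ is \emph{$m$-regular} if $dd^cf$ extends to a smooth form $\eta_f$ on $B_m\setminus p_m$.

A \emph{model} of length $m$ and exponent $a\ge1$ is an $m$-regular function $w$ such that $\eta_w$ is K\"ahler, $\sigma_m^*\eta_w=dd^cg$ for a smooth function $g$ on a neighbourhood of $\bar B$ minus the origin, and, for some constant $b>0$,
\[
a\ell-b\le w\le b,\qquad|g-\ell|\le b\qquad\text{on }B\setminus0.
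\]
\end{de}

Anti-nef divisors give models with controlled exponent. We have no control on $b$, and we shall need none.

\begin{pr}\label{models}
Let $\pi$ be projective. Let $\Delta$ be a divisor on $X_m$ supported over $0$. Suppose that $\Theta=\Delta+H$ is anti-nef on $Y_m$ and that $\Theta\le aZ$, with $a\ge0$. Then there is a model of length $m$ and exponent $a+1$.
\end{pr}

\begin{D}
The map $Y_m\to\C^n$ is a composition of projective modifications. So it is a projective morphism of algebraic varieties, and it has a relatively ample divisor supported over $0$. By Kleiman's criterion \cite[Theorem 1.44]{KM98}, there are rational divisors $\Theta'$ supported over $0$, arbitrarily close to $\Theta$, with $-\Theta'$ relatively ample. After rescaling by a rational number close to $1$ we may assume that
\[
\Theta'=\Delta'+H,\qquad\Theta'\le(a+1)Z,
\]
where $\Delta'$ comes from $X_m$.

For $q$ large and divisible, finitely many sections $P_0,\dots,P_r$ of $\mathcal O(-q\Theta')$ generate this bundle and embed $Y_m$ in $\C^n\times\CP{r}$. They are regular functions on $\C^n\setminus0$, hence polynomials. Put
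\[
w=\frac1q\log\sum_i|P_i|^2+|z|^2.
\]
The functions $w-\log|s_{\Theta'}|^2$ are smooth local potentials of a K\"ahler form on $Y_m$. Hence $w$ is $m$-regular and $\eta_w$ is K\"ahler. The function $w$ is bounded above on $B$. Near the fibre over $0$ we have $\ell\le\log|s_Z|^2+O(1)$, and so $w\ge(a+1)\ell-O(1)$.

In the chart $\sigma_m$, on a ball slightly larger than $B$, the components of $\Delta'$ have global equations. There we put $g=w-\log|s_{\Delta'}|^2$. Both $g-\log|s_H|^2$ and $\log|z^{(m)}|^2-\log|s_H|^2$ are smooth on the blow-up. So, in this chart, $g-\ell$ is bounded on $B\setminus0$.
\end{D}

\begin{lm}\label{splice}
Let $f$, $g$ be smooth plurisubharmonic functions on $B\setminus0$, with $|g-\ell|\le b$ and
\begin{equation}\label{sandwich}
\ell-b\le f\le b.
\end{equation}
There is a smooth plurisubharmonic function $h\ge2g$ on $B\setminus0$ such that
\[
h=2g\ \text{ where }\ell\ge-\tfrac12,\qquad h=f-3b-2\ \text{ where }\ell\le-6b-3.
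\]
In particular, if $f$ is $N$-regular then so is $h$.
\end{lm}

\begin{D}
Take a regularized maximum $\mu$ \cite[Lemma I.5.18]{Dem}. This is a smooth convex function on $\R^2$, non-decreasing in each variable, with $\mu(x,y)\ge\max(x,y)$ and with equality for $|x-y|\ge1$. Put $h=\mu(f-3b-2,\,2g)$. The claim follows from
\[
-\ell-6b-2\ \le\ (f-3b-2)-2g\ \le\ -2\ell-2.
\]
\end{D}

\begin{te}\label{sufficient}
Suppose that there are models of all lengths, and that one of them, of length $m$ and exponent $a$, satisfies $2a<\rho^m$. Then \eqref{homothety} has a K\"ahler solution.
\end{te}

\begin{D}
Let $w$ be the given model, with its function $g$ and its constant $b$. Put $V=\pi^{-1}(\bar B)$. For $N\ge2$, the preimage $V_N\subset B_N$ of $\sigma_{N-1}(\bar B)$ is a copy of $V$. It contains $W_{N-1}$ and a neighbourhood of $\sigma_N(\bar B)$. By \eqref{schwarz},
\begin{equation}\label{deep}
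\ell\le2(N-1)\log\kappa\qquad\text{on }V_N.
\end{equation}
Fix $j\ge2$ such that $2(j-1)\log\kappa<-6b-3$.

\smallskip
\emph{Step 1: lengthening the chain.} Let $N\ge j$, and let $f$ be an $N$-regular function satisfying \eqref{sandwich}. We construct an $(N+m)$-regular function $f^+$, satisfying \eqref{sandwich} with the same $b$, such that
\begin{equation}\label{cost}
\eta_{f^+}|_{V_{N+m}}=\frac1{2a}\,\eta_f|_{V_N}
\end{equation}
as forms on $V\setminus p_1$.

Let $h$ be given by Lemma~\ref{splice} for $f$ and $g$. The function $\psi=(\frac12h-g)\circ\sigma_m^{-1}$, extended by zero outside $\sigma_m(B)$, is smooth and non-negative on $B_m\setminus p_m$. On $B\setminus0\subset B_m\setminus p_m$ define
\[
f^+=\frac{w+\psi}{a}.
\]
The form $dd^cf^+$ extends to $B_m\setminus p_m$ as $(\eta_w+dd^c\psi)/a$. This equals $\eta_w/a$ outside a compact subset of $\sigma_m(B)$, and it equals $dd^ch/(2a)$ in the chart $\sigma_m$. Hence $f^+$ is plurisubharmonic.

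The manifold $B_{N+m}$ is obtained from $B_m$ by replacing $\sigma_m(B)$ with $B_N$, and $h$ is $N$-regular. So $f^+$ is $(N+m)$-regular. By \eqref{deep} we have $\eta_h=\eta_f$ on $V_N$, which proves \eqref{cost}.

It remains to check \eqref{sandwich}. We have $f^+\ge w/a\ge\ell-b$. Near the unit sphere $f^+=w/a\le b$. The maximum principle on the complex lines missing $0$ then gives $f^+\le b$ everywhere.

\smallskip
\emph{Step 2: iteration.} Choose a model $w_0$ of length $j$, with function $g_0$ and constant $b_0$. Let $\eta_0$ be the restriction of $\eta_{w_0}$ to $V_j$, viewed as a K\"ahler form on $V\setminus p_1$. For $\tau>0$ small, $\tau w_0$ satisfies \eqref{sandwich}. Applying Step~1 $k$ times, we get an $N$-regular function $f$, with $N=j+km$, which satisfies \eqref{sandwich} and
\[
\eta_f|_{V_N}=\tau(2a)^{-k}\eta_0.
\]
Put $b'=\max(b,b_0)$. Since $2a<\rho^m$, we can choose $k$ so that
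\[
\tau(2a)^{-k}\ge2\rho^{-N},\qquad2(N-1)\log\kappa<-6b'-3.
\]
Multiplication by a number in $(0,1]$ preserves \eqref{sandwich}. So we may assume that $\eta_f=2\rho^{-N}\eta_0$ on $V_N$.

\smallskip
\emph{Step 3: closing the chain.} Apply Lemma~\ref{splice} to $f$ and $g_0$, with the constant $b'$. We get an $N$-regular function $h$, and $\eta=\eta_h$ is a closed semipositive $(1,1)$-form on $B_N\setminus p_N$. Near the unit sphere $\eta=2dd^cg_0$. By \eqref{deep}, $\eta=2\rho^{-N}\eta_0$ on $V_N$. In particular $\eta$ is positive on $W_{N-1}$, and on both sides of the unit sphere
\[
\sigma_N^*\eta=2\rho^{-N}dd^cg_0.
\]
Restrict $\eta$ to $W_0\cup\dots\cup W_{N-1}$. Near the outer sphere of this set $\gamma^N$ coincides with $\sigma_N$, so there $(\gamma^N)^*\eta=\rho^{-N}\eta$. Hence the restriction extends to a smooth closed semipositive form $\Omega'$ on $K$ with $(\gamma^N)^*\Omega'=\rho^{-N}\Omega'$. The form $\Omega'$ is positive on all the $W_i$ with $i\equiv-1\pmod N$. Therefore
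\[
\Omega=\sum_{i=0}^{N-1}\rho^i(\gamma^i)^*\Omega'
\]
is a K\"ahler form on $K$, and $\gamma^*\Omega=\rho^{-1}\Omega$.
\end{D}

\begin{D}[ of Theorem A]
We know that (1) implies (2), and (2) implies (3) by Theorem~\ref{necessary}. Assume (3), and choose an admissible $\rho'<\rho$. Propositions~\ref{antinef} and~\ref{models} give, for every $m$, a model of length $m$ and exponent $c\rho'^m+1$. For $m$ large we have $2(c\rho'^m+1)<\rho^m$, and Theorem~\ref{sufficient} gives (1).
\end{D}

\begin{re}
When $\pi$ is projective, Theorem~A shows that the threshold depends only on the complex manifold $M$, and not on the Kato datum.
\end{re}

\section{Kato surfaces}\label{surfaces}

Let $n=2$. Then $\pi$ is a composition of $r$ blow-ups of points, so it is projective. Let $c_m=\ord_0F^m$ be the least order of vanishing of the two components of $F^m$. Since $c_{m+k}\ge c_mc_k$, the limit
\[
c_\infty=\lim_{m\to\infty}c_m^{1/m}=\sup_mc_m^{1/m}
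\]
exists. It is the asymptotic attraction rate of Favre and Jonsson \cite{FJ07}. Note that $c_m$ is the coefficient of $H$ in the divisor $Z$ of $Y_m$.

\medskip
\begin{D}[ of Theorem B]
Let $\rho$ be admissible, and let $\Theta_m$ be as in Proposition~\ref{antinef}. Since $\Theta_m$ is anti-nef and $Z\ge c_mH$,
\[
\Theta_m\cdot Z\le c_m\,\Theta_m\cdot H=-c_m.
\]
On the other hand $Z$ is the total transform of the first exceptional curve, so it comes from a divisor $Z_1$ on $X_1$. The divisors $H$ and $D_k$, $k\ge1$, are contracted in $X_1$. Hence $\Theta_m\cdot Z=\delta^{-1}\rho^m\,D\cdot Z_1$. It follows that $c_m=O(\rho^m)$. Thus $c_\infty\le\lambda$, and $\lambda$ is finite by Remark~\ref{finite}.

For the opposite inequality, write $Y_m\to\C^2$ as a composition of $mr+1$ blow-ups of points. Let $G_1=Z,G_2,\dots,G_{mr+1}=H$ be the total transforms of their exceptional curves. They form a basis of the divisors supported over $0$, with $G_i\cdot G_k=-\delta_{ik}$. Moreover $G_i\le Z$, because the coordinates of $\C^2$ vanish at each centre.

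Let $\Theta$ be the divisor supported over $0$ which has intersection $-1$ with $H$ and $0$ with all the other curves of $Y_m$. It is anti-nef and of the form $\Delta+H$, with $\Delta$ coming from $X_m$. Write $\Theta=\sum\mu_iG_i$. Then $\mu_i=-\Theta\cdot G_i$ is the coefficient of $H$ in $G_i$, so that $0\le\mu_i\le c_m$. Therefore
\[
\Theta\le(mr+1)\,c_m\,Z\le(mr+1)\,c_\infty^m\,Z.
\]
By Proposition~\ref{models} and Theorem~\ref{sufficient}, every $\rho>c_\infty$ satisfies condition (1) of Theorem~A. Hence $\lambda\le c_\infty$.
\end{D}

The germs of minimal Kato surfaces are classified up to conjugacy \cite{Dlo84,Dlo88,Fav00}, and $c_\infty$ can be read from the normal forms.

\begin{co}\label{list}
On a minimal Kato surface, the Lee classes of locally conformal K\"ahler metrics and those of taming locally conformal symplectic forms both fill the half-line $(\log\lambda,\infty)$, where:
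\begin{itemize}
\item $\lambda=1$ for an Enoki surface, that is, if $dF(0)$ has a non-zero eigenvalue;
\item $\lambda=k$ for an intermediate surface, with germ $(\alpha zw^s+P(w),\,w^k)$, where $\alpha\neq0$, $s\ge1$, $k\ge2$ and $P(0)=0$;
\item $\lambda$ is the largest eigenvalue of the matrix of exponents for an Inoue--Hirzebruch surface, with monomial germ $(z^aw^b,z^cw^d)$.
\end{itemize}
\end{co}

\begin{D}
In the first case $c_m=1$. In the second $k^{m-1}\le c_m\le k^m$. In the third, $c_m$ is the least row sum of the $m$-th power of the matrix, which is primitive.
\end{D}

The first case was known, and in the other two the obstruction to small Lee classes goes back to \cite{AD23}. The new assertion is that all the classes of the half-line are attained by locally conformal K\"ahler metrics.

\begin{re}
The set of Lee classes of a surface does not change under blow-ups \cite{AD18}. So, for the known surfaces with odd first Betti number, the list of the Lee classes of locally conformal K\"ahler metrics is now complete. If the minimal model is a Hopf, Kodaira or properly elliptic surface, they form an open half-space \cite{Bel00,Tsu94,AD18,OV24}. If it is an Inoue surface there is exactly one class, except for the surfaces found by Belgun, which have none \cite{Bel00,AD18,Oti18}. If it is a Kato surface they are given by Corollary~\ref{list}. The global spherical shell conjecture asserts that there are no other cases. A proof of it has been announced by OpenAI, as reported in \cite{Khe26}. None of our proofs depends on it.
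\end{re}

\section{Toric examples}\label{toric}

Suppose that $\pi$ is a projective toric modification and that $\sigma$ is a rescaled toric chart, as in \cite{IOPR22}. Then the threshold is determined by finitely many inequalities.

\begin{pr}\label{toricpr}
For a toric datum it is enough, in Definition~\ref{threshold}, to consider the torus-invariant curves of $E$. The threshold is an algebraic number.
\end{pr}

\begin{D}
All the $X_m$ are toric. Suppose that $I_\rho(D,C)\le0$ for the invariant curves. By \eqref{truncation}, $\Delta_m$ is non-positive on the invariant curves of $X_m$. These generate the cone of curves, so $\Delta_m$ is anti-nef. For an arbitrary curve $C\subset E$ we get $I_\rho(D,C)=\lim\Delta_m\cdot C_m\le0$.

An invariant curve through $p_k$ is a coordinate axis in the chart $\sigma_k$. This axis determines whether the strict transform passes through $p_{k+1}$, and which axis it becomes there. Hence the sequences $(E_i\cdot C)_k$ are eventually periodic, and $I_\rho(D,C)$ is linear in $D$ with coefficients in $\Q(\rho)$. By the Tarski--Seidenberg theorem the admissible numbers form a semialgebraic set defined over $\Q$. Its infimum is therefore algebraic.
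\end{D}

\begin{ex}
Let $\pi$ be the blow-up of the origin of $\C^n$, and let $\sigma$ be the chart for which
\[
F(z)=\tfrac12(z_n,\,z_1z_n,\,\dots,\,z_{n-1}z_n).
\]
Here $D$ is a multiple of $E\simeq\CP{n-1}$, and
\[
I_\rho(E,C)=-\deg C+\sum_{k\ge1}\rho^{-k}\mult_{p_k}C_k.
\]
The invariant lines of $E$ through $p_1$ are the axes of $z_1,\dots,z_{n-1}$. Only the first one passes through $p_2$. There it becomes the axis of $z_n$, which misses $p_3$. So $\rho$ is admissible exactly when $\rho^{-1}+\rho^{-2}\le1$, and in every dimension the Lee classes fill the half-line
\[
\Big(\log\frac{1+\sqrt5}2,\ \infty\Big).
\]
For $n=3$ the attraction rate of $F$ is the real root of $x^3=x^2+x+1$, which is larger than $(1+\sqrt5)/2$. Thus the formula of Theorem~B is special to surfaces.
\end{ex}

\end{document}
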